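\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{citethm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\CFa}{\widehat{\mathit{CF}}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{The support variety of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mod $2$ Khovanov complex of an $\ell$-component link carries $2\ell$ commuting operators, namely the basepoint actions and the Batson--Seed operators. We compute its support variety for every link. The answer is a union of Lagrangian subspaces, one for each partition of the link into non-split sublinks. Consequently, Khovanov homology with these operators determines exactly which sublinks are split, and it detects the Brunnian property.
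\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the topology encoded in Khovanov homology concerns disks and spheres in the link complement. Khovanov homology detects the unknot, by Kronheimer--Mrowka~\cite{KM}. It detects unlinks as a module, by Hedden--Ni~\cite{HN}, and as a bigraded group, by Batson--Seed~\cite{BS}. Lipshitz--Sarkar~\cite{LS} proved that two basepoints are separated by a sphere in the complement exactly when reduced Khovanov homology is free under the corresponding basepoint action. Wang proved analogues for link Floer homology and for $\mathfrak{sl}(P)$ homology~\cite{Wa1,Wa2}.

The next case is that of spheres which are allowed to meet the link. One can ask which components a separating sphere has to meet, and how often it has to meet them. We show that Khovanov homology answers the first question completely.

Let $L=L_1\cup\dots\cup L_\ell$ be a link in $S^3$. For nonempty $S\subset\{1,\dots,\ell\}$, write $L_S$ for the corresponding sublink. Knots count as non-split links. Let $(C,d)$ be the Khovanov complex of a diagram of $L$ over $\F$. Each component $L_i$ gives two chain maps on $C$. The first is the action $x_i$ of a basepoint on $L_i$. The second, $h_i$, is the sum of the backward saddle maps at the crossings between $L_i$ and the other components. These $2\ell$ maps commute and square to zero.

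\begin{definition}\label{def:support}
For a commutative $\F$-algebra $R$ and $a,b\in R^\ell$, let $C(L;a,b)$ be $C\otimes R$ with the differential
\[
D_{a,b}=d+\sum_i a_ix_i+\sum_i b_ih_i,
\]
and let $\Kh(L;a,b)$ be its homology. If $k$ is a field of characteristic $2$, the \emph{support variety} of $L$ over $k$ is
\[
V(L)=\{(a,b)\in k^\ell\times k^\ell\mid \Kh(L;a,b)\neq0\}.
\]
\end{definition}

To a partition $\pi$ of $\{1,\dots,\ell\}$ associate the subspace
\[
\Lambda_\pi=\Bigl\{(a,b)\Bigm| \text{for each block $S$ of $\pi$, $b$ is constant on $S$ and }\sum_{i\in S}a_i=0\Bigr\}.
\]
This is the conormal bundle of a diagonal in $k^\ell$. In particular it is Lagrangian, of dimension $\ell$.

\begin{introthm}\label{thm:variety}
For every link $L$ and every field of characteristic $2$,
\[
V(L)=\bigcup_\pi\Lambda_\pi,
\]
where $\pi$ runs over the partitions such that $L_S$ is non-split for every block $S$.
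\end{introthm}

Over an infinite field these $\Lambda_\pi$ are the irreducible components of $V(L)$. So $V(L)$ carries the same information as the list of non-split sublinks of $L$.

That list can also be read from an ordinary module. Put $P=\F[y_1,\dots,y_\ell]$ and $\Kh_y(L)=\Kh(L;0,y)$. This is the Batson--Seed deformation with indeterminate weights, and it is a finitely generated module over $P[x_1,\dots,x_\ell]/(x_1^2,\dots,x_\ell^2)$. For $i\ne j$, define the $P$-module
\[
M_{ij}(L)=\frac{\ker\bigl(x_i+x_j\colon \Kh_y(L)\to\Kh_y(L)\bigr)}{\im\bigl(x_i+x_j\colon \Kh_y(L)\to\Kh_y(L)\bigr)}.
\]
Let $\fp_S\subset P$ be the prime ideal generated by the elements $y_r+y_s$ with $r,s\in S$.

\begin{introthm}\label{thm:module}
For every link $L$ and all $i\neq j$,
\[
\sqrt{\Ann M_{ij}(L)}=\bigcap_{\substack{S\ni i,j\\ L_S\text{ non-split}}}\fp_S,
\]
where an empty intersection is $P$. In particular, for any $S$ containing $i$ and $j$, the following are equivalent:
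\begin{enumerate}[label=(\arabic*)]
\item Some $2$-sphere disjoint from $L_S$ separates $L_i$ from $L_j$.
\item The localization of $\Kh_y(L)$ at $\fp_S$ is free over $\F[X]/(X^2)$, where $X=x_i+x_j$.
\end{enumerate}
\end{introthm}

Recall that a link is \emph{Brunnian} if it is not an unlink but all of its proper sublinks are.

\begin{corollary}\label{cor:brunnian}
Let $\ell\geq2$. Then $L$ is Brunnian if and only if $\Kh_y(L)$ has rank $2^\ell$ over $P$ and every $M_{ij}(L)$ has support exactly the line $y_1=\dots=y_\ell$.
\end{corollary}

The slice $b=0$ of Theorem~\ref{thm:variety} gives information about the undeformed Khovanov module. The \emph{complexity} of a module is the least $c\geq 0$ for which the $n$th term of its minimal free resolution has rank $O(n^{c-1})$.

\begin{corollary}\label{cor:complexity}
If $L$ is a split union of $s$ non-split links, then $\Kh(L;\F)$ has complexity $\ell-s$ over $\F[x_1,\dots,x_\ell]/(x_1^2,\dots,x_\ell^2)$.
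\end{corollary}

\begin{remark}
The two coordinate slices of Definition~\ref{def:support} are familiar. For $a=0$ it is the complex of Batson--Seed. For $b=0$ it is Roberts's totally twisted Khovanov complex~\cite{Ro}, in the form given by Jaeger~\cite{Ja}. The theorem of Lipshitz--Sarkar decides which of the points $(e_i+e_j,0)$ lie in $V(L)$. Our proof combines the crossing change isomorphism of~\cite{BS} with a several-variable form of the argument of~\cite{LS}. Twisted versions of the Ozsv\'ath--Szab\'o spectral sequence go back to Baldwin--Ozsv\'ath--Szab\'o; see~\cite{KK,Ro}.
\end{remark}

\begin{remark}
These results do not settle the second and harder question above, on the number of intersection points. Its sharpest form is Grigsby's conjecture that the top annular grading of Khovanov homology equals the wrapping number; see~\cite{Ma,XZ}. Ren recently disproved the corresponding conjecture for the Kauffman bracket~\cite{Re}. We have neither proved nor disproved Grigsby's conjecture.
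\end{remark}

Section~\ref{sec:algebra} contains three lemmas on differential modules. Section~\ref{sec:HF} gives the non-vanishing statement for Heegaard Floer homology that we use. Section~\ref{sec:Kh} constructs the operators, proves invariance, and compares the resulting complex with Heegaard Floer homology. The theorems are proved in Section~\ref{sec:proofs}.

\section{Algebraic background}\label{sec:algebra}

All rings have characteristic $2$, and $[f,g]=fg+gf$. A \emph{differential module} is a module with an endomorphism of square zero; no grading is assumed.

\begin{lemma}\label{lem:unroll}
Let $(E,D)$ be a finitely generated free differential module over $R$, and let $X$ be a chain map with $X^2=0$. If $\ker X=\im X$ on $H(E)$, then $E\otimes_RR((Y))$ is acyclic for $D+YX$.
\end{lemma}
\begin{proof}
Let $z=\sum_{m\geq n}z_mY^m$ be a cycle. Then $Dz_n=0$ and $Xz_n=Dz_{n+1}$. By hypothesis, $z_n=Xw+Du$ for some $u,w$ with $Dw=0$. Adding the boundary of $wY^{n-1}+uY^n$ to $z$ gives a cycle of order at least $n+1$. Repeating this produces a Laurent series whose boundary is $z$.
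\end{proof}

\begin{lemma}\label{lem:contract}
Let $E$ be a finitely generated free differential module over $R$.
\begin{enumerate}[label=(\arabic*)]
\item If $R$ has finite global dimension and $E$ is acyclic, then $E$ is contractible. Hence it remains acyclic after any extension of scalars.
\item If $R=k[[Y]]$ and $E/YE$ is acyclic, then $E$ is acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the cycles fit into an exact sequence $0\to Z\to E\to Z\to0$. So $Z$ is its own $n$th syzygy for every $n$, and is therefore projective. A splitting of the sequence gives a contraction. In (2), multiplication by $Y$ is surjective on the finitely generated module $H(E)$, so Nakayama's lemma applies.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $W$ be a finite-dimensional graded vector space over $k$. Let
\[
\delta=\sum_{r,s\geq0,\ r+s\geq1}\delta_{r,s}Y^s
\]
be a differential on $W[[Y]]$, where $\delta_{r,s}$ has degree $r$. If $\delta_{1,0}+Y\delta_{0,1}$ is acyclic over $k((Y))$, then so is $\delta$.
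\end{lemma}
\begin{proof}
Over a field, a differential has rank at most $\frac12\dim W$, with equality exactly when it is acyclic. Consider the matrix
\[
\delta(u)=\sum\delta_{r,s}Y^su^{r+s-1}
\]
over the domain $k[Y][[u]]$. It is obtained from $\delta$ by applying the injective ring map $Y\mapsto uY$, conjugating by $u^{\deg}$, and dividing by $u$. So, over the fraction fields,
\[
\rank\delta=\rank\delta(u)\geq\rank\delta(0)=\rank(\delta_{1,0}+Y\delta_{0,1})=\tfrac12\dim W.\qedhere
\]
\end{proof}

\section{Heegaard Floer homology with twisted coefficients}\label{sec:HF}

Let $N$ be a closed, connected, oriented $3$-manifold. Its totally twisted Floer complex is a finitely generated free differential module over $\F[H_2(N)]$~\cite[Section 8]{OSprop}. For a field $K$ of characteristic $2$ and a character $\chi\colon H_2(N)\to K^\times$, extension of scalars gives a complex with homology $\HFa(N;K_\chi)$. In particular, a class $\omega\in H^2(N;\mathbb R)$ gives the character $A\mapsto t^{\omega(A)}$ with values in the Novikov field $\Lambda$ over $\F$.

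\begin{citethm}[{Alishahi--Lipshitz~\cite[Theorem 1.1]{AL}}]\label{thm:AL}
The group $\HFa(N;\Lambda_\omega)$ vanishes if and only if $\omega$ is nonzero on some $2$-sphere in $N$.
\end{citethm}

Let $\Sigma(L)$ denote the double cover of $S^3$ branched along $L$.

\begin{corollary}\label{cor:HF}
If $L$ is non-split, then $\HFa(\Sigma(L);K_\chi)\neq0$ for all $K$ and $\chi$.
\end{corollary}
\begin{proof}
The manifold $\Sigma(L)$ contains no homologically essential sphere~\cite[Proposition 5.1]{HNsmall}. Choose $\omega$ injective on the free abelian group $H_2(\Sigma(L))$. Then $\F[H_2(\Sigma(L))]$ embeds in $\Lambda$. By Theorem~\ref{thm:AL}, the rank of the totally twisted differential is less than half the number of generators. Specializing at $\chi$ cannot increase this rank.
\end{proof}

\section{The operators on the Khovanov complex and the Ozsv\'ath--Szab\'o spectral sequence}\label{sec:Kh}

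\subsection{Definition and invariance}

Fix a diagram of $L$. The space $C$ is the sum, over all complete resolutions, of a tensor product of copies of $\F[x]/(x^2)$, one for each circle. For a point $p$ of the diagram away from the crossings, $x_p$ multiplies the label of the circle through $p$ by $x$. For a crossing $c$, let $d_c$ be the saddle map from the $0$-resolution of $c$ to the $1$-resolution, and let $\eta_c$ be the saddle map in the opposite direction. Both are extended by zero, so $d=\sum_cd_c$.

All of these maps square to zero. The $x_p$ commute with each other and with all saddle maps, and saddle maps at different crossings commute. If $p,p'$ lie just before and just after $c$ on either one of its two strands, then
\begin{equation}\label{eq:slide}
[d_c,\eta_c]=x_p+x_{p'},\qquad \eta_c(x_p+x_{p'})=0.
\end{equation}
Indeed, $p$ and $p'$ lie on different local arcs in both resolutions of $c$. The first identity then follows from $m\Delta=0$ and $\Delta m=x\otimes1+1\otimes x$. The second holds because the saddle joins the two arcs. (Compare~\cite{HN,BS}.)

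Choose a basepoint $p_i\in L_i$ and put $x_i=x_{p_i}$. Let $h_i$ be the sum of the $\eta_c$ over all passages of $L_i$ through a crossing. Self-crossings are counted twice, so they cancel. By~\eqref{eq:slide}, $[d,h_i]$ is a telescoping sum around $L_i$, and hence is zero. Thus $D_{a,b}^2=0$. We can also write
\[
\sum_ib_ih_i=\sum_c\beta_c\eta_c,\qquad \beta_c=b_i+b_j\ \text{ for a crossing $c$ of $L_i$ with $L_j$}.
\]

Let $\nu$ be Shumakovitch's operator~\cite{Sh}, the derivation which takes the label $x$ to $1$ on each circle. In characteristic $2$ it commutes with $m$ and $\Delta$, hence with every $d_c$ and $\eta_c$, and it satisfies $[\nu,x_p]=1$. If the diagram is a disjoint union of a diagram of $L_S$ and another diagram, let $\nu_S$ be this operator on the first tensor factor. Then
\begin{equation}\label{eq:nu}
[\nu_S,x_i]=\begin{cases}1&i\in S\\0&i\notin S,\end{cases}
\qquad\qquad[\nu_S,D_{a,b}]=\sum_{i\in S}a_i.
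\end{equation}

\begin{proposition}\label{prop:invariance}
The homotopy type of the differential module $C(L;a,b)$ is independent of the diagram and the basepoints. When $a=0$, the resulting isomorphisms on homology commute with the $x_i$.
\end{proposition}

For $a=0$ the first statement is due to Batson--Seed. Our treatment of basepoints follows Jaeger~\cite{Ja}, and our treatment of Reidemeister moves follows the obstruction argument of Gorsky--Hogancamp~\cite{GH}.

\begin{proof}
Suppose that the basepoint on $L_i$ moves from $p$ to $p'$ across a crossing $c$. The map $g=1+a_i\eta_c$ is an involution, and~\eqref{eq:slide} gives
\[
gD_{a,b}\,g=D_{a,b}+a_i(x_p+x_{p'})+a_i^2\eta_c(x_p+x_{p'})=D_{a,b}+a_i(x_p+x_{p'}).
\]
This is the differential for the new basepoint. If $a=0$, then $g=1$ and $\eta_c$ is a homotopy from $x_p$ to $x_{p'}$.

It remains to treat a Reidemeister move in a disk containing no basepoints. Let $T,T'$ be the two tangles in the disk. Let $[T],[T']$ be their complexes in Bar-Natan's category of dotted cobordisms over $\F$, and let $f_0\colon[T]\to[T']$ be a homotopy equivalence~\cite{BN}. We may take $b=y$ and specialize afterwards. Put $\delta_T=d+\sum\beta_c\eta_c$, summing over the crossings of $T$. By~\eqref{eq:slide}, which holds locally by neck-cutting,
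\[
\delta_T^2=\sum_{\sigma}y_{i(\sigma)}(x_{\sigma^+}+x_{\sigma^-}).
\]
Here $\sigma$ runs over the strands of $T$, its endpoints are $\sigma^\pm$, and it belongs to $L_{i(\sigma)}$. The right side is the same for $T'$, and it commutes with all cobordisms. Hence $\partial f=\delta_{T'}f+f\delta_T$ is a differential on $\Hom([T],[T'])\otimes P$. Write $\partial=\partial_0+\partial_1$ according to degree in $y$.

We claim that $f_0$ extends to a $\partial$-cycle $f=f_0+f_1+\cdots$, where $f_n$ has degree $n$ in $y$ and homological degree $-2n$. For a Reidemeister I move, $\partial_1=0$ and we take $f=f_0$. For the other two moves, the unoriented tangles $T$ and $T'$ are braids, so their complexes are invertible up to homotopy. The $\partial_0$-homology of $\Hom([T],[T'])$ is therefore the endomorphism space of the trivial braid, which lies in homological degree $0$. Suppose that $f_0,\dots,f_{n-1}$ have been chosen with $\partial_0f_m=\partial_1f_{m-1}$, where $f_{-1}=0$. Then $\partial_1f_{n-1}$ is a $\partial_0$-cycle of degree $1-2n<0$, so it equals $\partial_0f_n$ for some $f_n$. The process stops because the complexes are bounded.

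Let $\delta$ be the deformed differential on the cone of $f$, and let $s$ be a contraction of the cone of $f_0$. Then $[\delta,s]=1+N$, where $N$ strictly lowers homological degree and so is nilpotent. Also $[\delta,N]=[\delta^2,s]=0$. Hence $s'=s(1+N)^{-1}$ satisfies $[\delta,s']=1$.

Extend $f$ and $s'$ by the identity outside the disk. They commute with the saddle maps at all other crossings and with every $x_i$. So $f$ is a chain map for $D_{a,b}$ which commutes with the $x_i$ and has contractible cone.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $\pi$ be a partition such that $b_i+b_j$ is a unit of $R$ whenever $i$ and $j$ lie in different blocks. Let $L^\pi$ be the split union of the links $L_S$, $S\in\pi$. Then
\[
C(L;a,b)\simeq C(L^\pi;a,b)\simeq\bigotimes_{S\in\pi}C(L_S;a|_S,b|_S).
\]
When $a=0$, the induced maps on homology commute with the $x_i$.
\end{proposition}
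\begin{proof}
We check that the crossing change isomorphism of~\cite{BS} respects the extra terms. Let $c$ be a crossing with $\beta_c$ a unit, and write $C=C_0\oplus C_1$ according to the resolution of $c$. In $D_{a,b}$, the saddle $C_0\to C_1$ has coefficient $1$ and the saddle $C_1\to C_0$ has coefficient $\beta_c$. Changing the crossing exchanges these two coefficients and alters nothing else. So the map which is $1$ on $C_0$ and $\beta_c$ on $C_1$ is an isomorphism between the two differential modules, and it commutes with the $x_i$.

By changing crossings between different blocks, we can stack the blocks one above another. This gives a diagram of $L^\pi$. By Proposition~\ref{prop:invariance} we may replace it with a disjoint union of diagrams, whose complex is the tensor product.
\end{proof}

\subsection{Comparison with the branched double cover}

Let $\widetilde C=C/x_1C$ be the reduced Khovanov complex, and let $m(L)$ be the mirror of $L$.

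\begin{proposition}\label{prop:OS}
Let $a_2,\dots,a_\ell\in k$. There is a differential $\delta=\sum_{r+s\geq1}\delta_{r,s}Y^s$ on $\widetilde C\otimes k[[Y]]$, where $r,s\ge 0$ and $\delta_{r,s}$ has homological degree $r$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\delta_{1,0}=d$ and $\delta_{0,1}=\sum_{i\geq2}a_ix_i$.
\item The homology of $\delta$ over $K=k((Y))$ is $\HFa(\Sigma(m(L));K_\chi)$ for some character $\chi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first recall the construction of Ozsv\'ath--Szab\'o~\cite[Sections 4 and 6]{OS}. For a diagram with $n$ crossings, they give an admissible pointed Heegaard multi-diagram with one set of curves $\boldsymbol\alpha$ and sets $\boldsymbol\beta^I$, $I\in\{0,1,\infty\}^n$. Write $\CFa(I)$ for the Floer complex of $(\boldsymbol\alpha,\boldsymbol\beta^I)$. For $I\in\{0,1\}^n$ this computes the Floer homology of the branched double cover of a resolution. For $I=(\infty,\dots,\infty)$ it computes that of $\Sigma(m(L))$.

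For each product subset $Q\subset\{0,1,\infty\}^n$, counting holomorphic polygons defines a differential on $E(Q)=\bigoplus_{I\in Q}\CFa(I)$. Ozsv\'ath--Szab\'o prove that the complexes
\begin{equation}\label{eq:acyclic}
E\bigl(\{0,1\}^{j-1}\times\{0,1,\infty\}\times\{\infty\}^{n-j}\bigr),\qquad 1\leq j\leq n,
\end{equation}
are acyclic. Viewed as mapping cones, they give a sequence of quasi-isomorphisms from $E(\{0,1\}^n)$ to $\CFa(\Sigma(m(L)))$. They also identify $\bigoplus_{I\in\{0,1\}^n}\HFa(I)$ with $\widetilde C$, in such a way that the triangle maps become $d$.

For $i\geq2$, let $\zeta_i$ be a curve on the Heegaard surface representing the preimage of an arc from $p_1$ to $p_i$ which avoids the crossings. Under the identification above, the homological action of $\zeta_i$ on the groups $\HFa(I)$ is $x_i$; see~\cite[Theorem 4.5]{HN} and~\cite[Section 4.2]{LS}.

Now work over $k[[Y]]$, and count a polygon in the homotopy class $\psi$ with weight
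\[
w(\psi)=\prod_{i\geq2}(1+a_iY)^{\zeta_i\cdot\partial_\alpha\psi}.
\]
Here $\partial_\alpha\psi$ is the part of the boundary of the domain of $\psi$ which lies on $\boldsymbol\alpha$. The weight is multiplicative under juxtaposition, and it equals $1$ on polygons with no $\alpha$-edge. So all ends of a one-dimensional moduli space have the same weight, and the vanishing of the counts of polygons with only $\beta$-edges~\cite[Lemma 4.5]{OS} is unaffected. Hence the weighted counts define differentials on the modules $E(Q)\otimes k[[Y]]$.

Modulo $Y$ these are the original differentials. By Lemma~\ref{lem:contract}(2), the weighted versions of~\eqref{eq:acyclic} are acyclic. Therefore the weighted cube $E(\{0,1\}^n)\otimes k[[Y]]$ is quasi-isomorphic to the weighted Floer complex of $\Sigma(m(L))$. Over $K$, the latter is the twisted complex for the character $\chi$ obtained by evaluating $w$ on periodic domains.

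Finally, filter the weighted cube by the sum of the cube height and the exponent of $Y$. This filtration is complete. The part of the differential which preserves it is the unweighted differential on each $\CFa(I)$. Choose a deformation retraction of each $\CFa(I)$ onto $\HFa(I)$. The homological perturbation lemma then gives a homotopy equivalent differential module $(\widetilde C\otimes k[[Y]],\delta)$, in which $\delta$ has the stated form. Its first-order terms are the maps induced on $\bigoplus\HFa(I)$ by the first-order terms of the cube. Thus $\delta_{1,0}$ is the sum of the unweighted triangle maps, which is $d$. The map $\delta_{0,1}$ counts disks $\psi$ with coefficient $\sum_i a_i\,(\zeta_i\cdot\partial_\alpha\psi)$. This is the homological action of $\sum_i a_i\zeta_i$, which is $\sum_ia_ix_i$.
\end{proof}

\section{Proof of the detection theorems}\label{sec:proofs}

Every link is a split union of non-split sublinks, which we call its \emph{pieces}. Each non-split sublink lies in a single piece. Two components lie in different pieces exactly when a sphere in the link complement separates them.

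\subsection{The support variety}

\begin{proposition}\label{prop:nonsplit}
Let $L$ be non-split and let $a\in k^\ell$. Then $\Kh(L;a,0)\neq0$ if and only if $\sum a_i=0$.
\end{proposition}
\begin{proof}
If $\sum a_i\neq0$, then a multiple of $\nu$ is a contraction, by~\eqref{eq:nu}.

Suppose that $\sum a_i=0$, and assume for a contradiction that $\Kh(L;a,0)=0$. Now $\nu$ is a chain map, and $x_1\nu$ is a projection onto the subcomplex $x_1C\otimes k$. So the quotient $\widetilde C\otimes k$, with differential $d+\sum_{i\geq2}a_ix_i$, is a direct summand of $C(L;a,0)$ and is acyclic.

The map $d$ preserves the quantum grading and each $x_i$ lowers it by $2$. Rescaling the quantum gradings by suitable powers of $Y$ therefore conjugates this differential to $d+Y\sum_{i\geq2}a_ix_i$ over $k((Y))$. By Lemma~\ref{lem:leading}, the differential $\delta$ of Proposition~\ref{prop:OS} is acyclic over $k((Y))$. Since $m(L)$ is non-split, this contradicts Corollary~\ref{cor:HF}.
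\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
Fix $(a,b)$. Partition $L$ according to the values of $b$, and then divide each of the resulting sublinks into its pieces. Call this partition $\rho$. If $b$ is constant on a link, then all of its coefficients $\beta_c$ vanish. So Propositions~\ref{prop:invariance} and~\ref{prop:factor} and the K\"unneth theorem give
\[
\Kh(L;a,b)\cong\bigotimes_{S\in\rho}\Kh(L_S;a|_S,0).
\]
By Proposition~\ref{prop:nonsplit}, this is nonzero exactly when $(a,b)\in\Lambda_\rho$. The blocks of $\rho$ are non-split, so $V(L)$ is contained in the stated union.

Conversely, suppose that $(a,b)\in\Lambda_\pi$, where the blocks of $\pi$ are non-split. Since $b$ is constant on each block of $\pi$, each such block lies in a block of $\rho$. Hence $a$ sums to zero on every block of $\rho$, and $(a,b)\in V(L)$.
\end{proof}

\subsection{Detection by the module structure}

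\begin{proof}[Proof of Theorem~\ref{thm:module}]
Let $\fp\subset P$ be a prime ideal, and put $R=P_\fp$ and $X=x_i+x_j$. Define a partition $\pi$ by placing $r$ and $s$ in the same block when $y_r+y_s\in\fp$. Let $\rho$ be the partition of $L^\pi$ into its pieces. Then $i$ and $j$ lie in the same block of $\rho$ if and only if $\fp\supset\fp_S$ for some non-split $L_S$ with $i,j\in S$. We show that this happens exactly when $M_{ij}(L)_\fp\neq0$. As $M_{ij}(L)$ is finitely generated, this proves the formula.

Suppose that $i$ lies in a block $S$ of $\rho$ and $j$ does not. By Propositions~\ref{prop:invariance} and~\ref{prop:factor}, we can compute the module $\Kh_y(L)_\fp$ from a disjoint union of diagrams, one for each block of $\rho$. By~\eqref{eq:nu}, $\nu_S$ is then a chain map with $[\nu_S,X]=1$. So $\ker X=\im X$ on homology, and $M_{ij}(L)_\fp=0$.

Suppose instead that $i$ and $j$ lie in the same block of $\rho$, and assume that $M_{ij}(L)_\fp=0$. By Lemma~\ref{lem:unroll}, $C(L;Y(e_i+e_j),y)$ is acyclic over $R((Y))$. This ring is a localization of the regular local ring $R[[Y]]$, so it has finite global dimension. Let $k$ be the residue field of $R$, and let $b\in k^\ell$ be the image of $y$. Lemma~\ref{lem:contract}(1) gives
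\[
\Kh(L;Y(e_i+e_j),b)=0\quad\text{over }k((Y)).
\]
But $(Y(e_i+e_j),b)$ lies in $\Lambda_\rho$, which contradicts Theorem~\ref{thm:variety}.

For the last statement, take $\fp=\fp_S$. The blocks of $\rho$ are then the pieces of $L_S$ and the individual components outside $S$. A module over $\F[X]/(X^2)$ is free exactly when $\ker X=\im X$, so the equivalence follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brunnian}]
Apply Proposition~\ref{prop:factor} over the fraction field of $P$. It shows that the rank of $\Kh_y(L)$ is $\prod_i\dim\Kh(L_i;\F)$. Each factor is at least $2$, with equality only for the unknot~\cite{KM}. So the rank is $2^\ell$ exactly when all components are unknotted.

By Theorem~\ref{thm:module}, the condition on supports says that $L$ is non-split and has no other non-split sublink with more than one component. Equivalently, $L$ is non-split and each proper sublink is a split union of knots. The two conditions together therefore imply that $L$ is Brunnian. Conversely, a Brunnian link is non-split, because a split union of two unlinks is an unlink. So it satisfies both conditions.
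\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complexity}]
The ring in question is the group algebra of $(\mathbb Z/2)^\ell$. Let $k$ be an algebraic closure of $\F$. By Carlson's theorem~\cite{Ca}, the complexity of a module is the dimension of its rank variety. This variety consists of $0$ and those $a\in k^\ell$ for which $X_a=\sum a_ix_i$ does not act freely.

If $a$ has nonzero sum on some piece $L_S$, compute with a diagram in which the pieces are disjoint. Then $\nu_S$ acts on $\Kh(L;k)$ and $[\nu_S,X_a]$ is a nonzero scalar, so $X_a$ acts freely. If $a$ sums to zero on every piece, then $\Kh(L;Ya,0)\neq0$ over $k((Y))$ by Theorem~\ref{thm:variety}. Lemma~\ref{lem:unroll} then shows that $X_a$ does not act freely. So the rank variety is a linear subspace of codimension $s$.
\end{proof}

\end{document}
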